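\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,fullpage}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}

\title{Branching random walk with infinite progeny mean: a short proof for the rightmost particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ray, Hazra, Roy and Soulier found the almost sure asymptotics of the rightmost particle of a branching random walk with infinite progeny mean, when the displacements have tail $\exp(-K(x))$ with $K$ regularly varying. We give a short proof of their theorem. The displacements are written as functions of exponential marks, and the marks available along a path are shown to be governed by a single linear constraint. H\"older's inequality then gives the limiting constant. The proof needs no condition on the left tail. It also gives their theorem on very light tails for every unbounded slowly varying $K^{\leftarrow}$, without their additional growth condition.
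\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A branching random walk (BRW) describes a population that reproduces and moves on the real line. One ancestor sits at the origin. Every particle has a random number of children, and every child is placed at a random displacement from its parent. The numbers of children have distribution function $G$, the displacements have distribution function $F$, and all these variables are independent.

The genealogy is a Galton--Watson tree $\TT$. Let $D_n$ be its $n$-th generation and $Z_n=|D_n|$. For $v\in D_n$, let $v_0,v_1,\dots,v_n=v$ be the path from the root to $v$. If $X_u$ denotes the displacement of $u$ from its parent, then the position of $v$ and the rightmost position in generation $n$ are
\[
S_v:=\sum_{i=1}^n X_{v_i},\qquad M_n:=\max_{v\in D_n}S_v .
\]
This paper concerns the growth of $M_n$ when $1-G(x)$ is close to $x^{-\alpha}$ for some $\alpha\in(0,1)$, so that $\EE Z_1=\infty$.

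\medskip
{\bf Literature review:}

For finite progeny mean, the linear growth of $M_n$ under an exponential moment condition is due to \cite{Hammersley,Kingman,Biggins}. Regularly varying and semi-exponential displacements were treated in \cite{Durrett} and \cite{Gantert}. For infinite mean, Davies \cite{Davies} gave conditions under which $\alpha^n\log Z_n$ has a positive finite limit $W$ on survival. Amini, Devroye, Griffiths and Olver \cite{ADGO} studied the leftmost particle when the displacements are non-negative.

The rightmost particle was studied by Ray, Hazra, Roy and Soulier \cite{RHRS}. Put $K=-\log(1-F)$ and $L=K^{\leftarrow}$. Assuming Davies' conditions, regular variation of $K$ with index $r\in(0,\infty)$, and a logarithmic bound on the left tail of $F$, their main result \cite[Theorem 4.2]{RHRS} says that, almost surely on survival,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac{M_n}{L(\log Z_n)}=c_r:=
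\begin{cases}
\bigl(1-\alpha^{\frac1{r-1}}\bigr)^{\frac1r-1}, & r>1,\\
1, & 0<r\le 1.
\end{cases}
\end{equation}
Theirs is the only earlier proof that we know. It ranks the particles by displacement and follows the descendants of whole sets of ranked particles. This requires limit theorems for intermediate order statistics and for heavy-tailed sums in random triangular arrays, a preliminary upper bound, and an induction over nested partitions of the generations \cite[Lemmas 4.3 and 4.5--4.7]{RHRS}. The constant comes from two recursive optimisation problems, one for each bound.

\medskip
{\bf Main contributions:}

We prove \eqref{eq:main} without these tools. Write $X_v=L(\xi_v)$, where the marks $\xi_v$ are standard exponential, and say that a mark $\xi$ in generation $i$ costs $\alpha^i\xi$. Section \ref{sec:tree} shows that, far from the root, a path has a budget of $W$:
\begin{enumerate}[(i)]
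\item no path spends more than $W+o(1)$ in $k$ consecutive generations (Proposition \ref{prop:upper});
\item every way of spending $w<W$ is realised by some path (Proposition \ref{prop:lower}).
\end{enumerate}
The first statement follows from Jensen's inequality. For the second we choose one particle per generation, with a large enough mark and enough children. Neither statement involves $F$. The only result on branching processes that we quote is Davies' theorem, which is also the starting point of \cite{RHRS}.

Section \ref{sec:heavy} recovers the Poisson limit \cite[Theorem 3.2]{RHRS} for regularly varying displacements. It is not used later.

In Section \ref{sec:light} we deduce \eqref{eq:main} from (i), (ii) and H\"older's inequality, with no hypothesis on the left tail of $F$.

Section \ref{sec:verylight} shows that $M_n\sim\sum_{i=1}^nL(\alpha^{-i})$ whenever $L$ is unbounded and slowly varying. In \cite[Theorem 5.2]{RHRS} this is proved under a further growth condition, by means of an inhomogeneous version of Davies' theorem.

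Several ideas are borrowed. The trade-off between a large displacement and a large progeny, and the cut at generation $n-k$ in the upper bound, come from \cite{RHRS}. Paths through vertices of doubly exponentially growing degree are a standard tool for scale-free graphs \cite{RN}, and versions that also control the edge weights appear in \cite{ADGO,AK}. The variable $R_k$ below is a discounted tree sum of the kind studied in \cite{AB,AHS}, and we bound it by the usual fractional moment method. What we add is the sharp pair (i)--(ii), in which (ii) holds for all ways of spending simultaneously.

\subsection*{Notation}
We write $\bar G=1-G$, and $C(v)$ for the set of children of $v$. A ray is an infinite path $v_0,v_1,\dots$ from the root with $v_{i+1}\in C(v_i)$. For non-decreasing $U$ we put $U^{\leftarrow}(y)=\inf\{x:U(x)\ge y\}$. Thus $L=K^{\leftarrow}$ is finite and non-decreasing on $(0,\infty)$, and $L(y)\le x$ if and only if $y\le K(x)$. It follows that $L(\xi)$ has distribution function $F$ when $\xi$ is standard exponential. We set $L_+=\max(L,0)$ and $L_+(0)=0$. Finally, $a_n\sim b_n$ means $a_n/b_n\to1$.

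\section{Infinite progeny mean branching process with exponential marks}
\label{sec:tree}

The following conditions of Davies are in force throughout, as they are in \cite{RHRS}.

\begin{assumption}[{\bf Progeny distribution}]\label{ass:D}
There are $\alpha\in(0,1)$, $x_0>0$ and $\gamma:\mathbb{R}^+\to\mathbb{R}^+$ such that
\begin{enumerate}[leftmargin=*,label=(D\arabic*)]
\item\label{D1} $\gamma$ is non-increasing;
\item\label{D2} $x^{\gamma(x)}$ is non-decreasing in $x$;
\item\label{D3} $\int_0^\infty\gamma(e^{e^x})\,dx<\infty$;
\item\label{D4} $x^{-\alpha-\gamma(x)}\le\bar G(x)\le x^{-\alpha+\gamma(x)}$ for $x\ge x_0$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem:D}
By \ref{D1}, \ref{D3} and the integral test, $\sum_i\gamma(\exp(\varepsilon\alpha^{-i}))<\infty$ for every $\varepsilon>0$. In particular $\gamma(x)\to0$, so \ref{D4} gives $\EE Z_1^p<\infty$ for $0<p<\alpha$.
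\end{remark}

\begin{theorem}[{\cite[Theorem 1]{Davies}}]\label{thm:davies}
Under Assumption \ref{ass:D}, $\alpha^n\log(Z_n+1)$ converges almost surely to a finite random variable $W$. Up to a null set, $\{W>0\}$ is the event that $\TT$ survives.
\end{theorem}

Given $\TT$, attach independent standard exponential marks $\xi_v$ to all vertices, including the root $o$. We realise the BRW by setting $X_v=L(\xi_v)$ for $v\ne o$. Let $\cF_n$ be generated by the marks and the numbers of children of the vertices in generations $0,\dots,n-1$. Then $D_n$ is determined by $\cF_n$. Given $\cF_n$, the marked subtrees rooted in $D_n$ are independent copies of the whole marked tree.

We begin with the upper bound on the cost of a path.

\begin{proposition}\label{prop:upper}
For every $k\ge1$, almost surely on survival,
\[
\limsup_{n\to\infty}\ \max_{v\in D_n}\sum_{i=n-k+1}^n\alpha^i\xi_{v_i}\le W .
\]
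\end{proposition}

\begin{proof}
Let $R_k$ be the maximum of $\sum_{i=0}^l\alpha^i\xi_{v_i}$ over $0\le l<k$ and $v\in D_l$, and let $R_k(u)$ be the same quantity for the subtree rooted at $u$. With $\max\emptyset=0$,
\[
R_1=\xi_o,\qquad R_{k+1}=\xi_o+\alpha\max_{u\in D_1}R_k(u).
\]
We claim that $\EE e^{\theta R_k}<\infty$ for all $\theta\in(0,1)$. This is clear for $k=1$. If it holds for $k$, we bound the maximum by a sum and apply Jensen's inequality given $Z_1$ to get
\[
\EE e^{\theta^2R_{k+1}}
\le\frac1{1-\theta^2}\,\EE\Bigl[1+\Bigl(\sum_{u\in D_1}e^{\theta R_k(u)}\Bigr)^{\theta\alpha}\Bigr]
\le\frac{1+\EE[Z_1^{\theta\alpha}]\,(\EE e^{\theta R_k})^{\theta\alpha}}{1-\theta^2}<\infty .
\]
Since $\theta^2$ ranges over $(0,1)$, the claim holds for $k+1$.

For rational $w>0$ and $\theta\in(0,1)$, a union bound and Markov's inequality give
\[
\PP\Bigl(\max_{u\in D_m}\alpha^mR_k(u)>w\Bigm|\cF_m\Bigr)\le Z_m\exp(-\theta w\alpha^{-m})\,\EE e^{\theta R_k}.
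\]
By Theorem \ref{thm:davies} this is summable in $m$ on $\{W<\theta w\}$. The conditional Borel--Cantelli lemma (Lemma \ref{lem:BC}) yields $\limsup_m\max_{u\in D_m}\alpha^mR_k(u)\le W$. The sum in the statement is at most $\alpha^mR_k(v_m)$ with $m=n-k+1$.
\end{proof}

For the converse, call $A\subseteq D_n$ a \emph{family} of generation $n$ if $A=D_n$, or if $A=C(u)\neq\emptyset$ for some $u\in D_{n-1}$. The next lemma says that a family contains every kind of particle that it is expected to contain in abundance.

\begin{lemma}\label{lem:family}
Almost surely, the following holds for all large $n$. If a family $A$ of generation $n$ and real numbers $s,x\ge0$ satisfy
\begin{equation}\label{eq:abundant}
|A|\,e^{-s}\,\bar G(x)\ge\alpha^{-2n},
\end{equation}
then some $v\in A$ has $\xi_v\ge s$ and $|C(v)|>x$.
\end{lemma}

\begin{proof}
Rounding $s$ and $x$ down preserves \eqref{eq:abundant}. So it is enough to take $s$ and $x$ to be integers, and to find $v\in A$ with $\xi_v\ge s+1$ and $|C(v)|>x$. For given $A$ and $s$, only the largest integer $x$ satisfying \eqref{eq:abundant} needs to be tested. There are at most $Z_n+1$ families, and \eqref{eq:abundant} forces $s<Z_n$. This leaves at most $(Z_n+1)^2$ triples $(A,s,x)$, all determined by $\cF_n$. Given $\cF_n$, each of them fails with probability
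\[
\bigl(1-e^{-s-1}\bar G(x)\bigr)^{|A|}\le\exp(-\alpha^{-2n}/e).
\]
Since $\log(Z_n+1)=O(\alpha^{-n})$, the series $\sum_n(Z_n+1)^2\exp(-\alpha^{-2n}/e)$ converges almost surely. Now apply Lemma \ref{lem:BC}.
\end{proof}

\begin{proposition}\label{prop:lower}
Almost surely on survival, for every $w\in(0,W)$ there is $m_0\ge1$ with the following property. If $m\ge m_0$ and $t_m,t_{m+1},\ldots\ge0$ have sum at most $w$, then some ray satisfies $\alpha^i\xi_{v_i}\ge t_i$ for all $i\ge m$.
\end{proposition}

\begin{proof}
Fix an outcome with $W>0$ for which the conclusions of Theorem \ref{thm:davies} and Lemma \ref{lem:family} hold. Put
\[
\varepsilon:=\frac{W-w}3,\qquad
g_i:=\frac W\alpha\,\gamma\bigl(\exp(\varepsilon\alpha^{-i})\bigr),\qquad
\delta_i:=g_i+\alpha^i\log\alpha^{-2i}.
\]
The $\delta_i$ are summable by Remark \ref{rem:D}. Choose $m_0$ so that $\sum_{i\ge m_0}\delta_i\le\varepsilon$ and so that, for all $i\ge m_0$, Lemma \ref{lem:family} applies in generation $i$, $\alpha^i\log Z_i\ge W-\varepsilon$ and $\exp(\varepsilon\alpha^{-i})\ge x_0$.

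Given $m$ and $(t_i)$, define the remaining budget and the required family size in generation $i\ge m$ by
\[
b_i:=\varepsilon+\sum_{j\ge i}(t_j+\delta_j)\in[\varepsilon,W-\varepsilon],\qquad x_i:=\exp(b_i\alpha^{-i}).
\]
By \ref{D4} and \ref{D1} we have $\alpha^i\log\bar G(x_{i+1})\ge-b_{i+1}-g_i$. Hence
\[
\alpha^i\log\Bigl(x_i\,e^{-t_i\alpha^{-i}}\,\bar G(x_{i+1})\Bigr)\ge b_i-t_i-b_{i+1}-g_i=\alpha^i\log\alpha^{-2i}.
\]
By Lemma \ref{lem:family}, every family of generation $i$ with at least $x_i$ members therefore contains a vertex $v_i$ with $\alpha^i\xi_{v_i}\ge t_i$ and $|C(v_i)|>x_{i+1}$. Start with the family $D_m$, which has $Z_m\ge x_m$ members, and continue with $C(v_m)$, $C(v_{m+1})$, and so on.
\end{proof}

\section{BRW with regularly varying tails}
\label{sec:heavy}

For heavy tails only the last step matters, and the case $k=1$ of Proposition \ref{prop:upper} is enough. The comparison with the last displacements below is that of \cite{RHRS}.

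\begin{assumption}\label{ass:R}
The displacements are non-negative, and $1-F$ is regularly varying with index $-\beta<0$.
\end{assumption}

Put $C_n:=F^{\leftarrow}(1-1/Z_n)=L(\log Z_n)$. Let $N$ be a Poisson random measure on $(0,\infty]$ with $\EE N((x,\infty])=x^{-\beta}$. Point measures on $(0,\infty]$ carry the vague topology.

\begin{theorem}[{\cite[Theorem 3.2]{RHRS}}]\label{thm:heavy}
Under Assumptions \ref{ass:D} and \ref{ass:R}, and conditionally on survival, $N_n:=\sum_{v\in D_n}\delta_{S_v/C_n}$ converges in distribution to $N$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:RV}, applied to $1/(1-F)$ and then to its inverse $L\circ\log$, gives $\log L(y)\sim y/\beta$. Take $w\in(W,W/\alpha)$. By Proposition \ref{prop:upper}, almost surely on survival,
\[
M_{n-1}\le O(1)+nL(w\alpha^{1-n})=\exp\bigl((\alpha w+o(1))\alpha^{-n}/\beta\bigr),
\qquad C_n=\exp\bigl((W+o(1))\alpha^{-n}/\beta\bigr).
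\]
Thus $\eta_n:=M_{n-1}/C_n\to0$, and $0\le(S_v-X_v)/C_n\le\eta_n$ for all $v\in D_n$.

For independent $Y_j$ with distribution $F$, the process $\sum_{j\le l}\delta_{Y_j/F^{\leftarrow}(1-1/l)}$ converges in distribution to $N$ as $l\to\infty$ \cite[Proposition 3.21]{Resnick}. Conditioning on $\TT$ gives the same limit for $\widetilde N_n:=\sum_{v\in D_n}\delta_{X_v/C_n}$. Let $f:[0,\infty]\to[0,\infty)$ be continuous and vanish on $[0,2\varepsilon]$ for some $\varepsilon>0$. It is uniformly continuous on $[0,\infty)$, with modulus $\omega$, say. When $\eta_n\le\varepsilon$,
\[
|N_n(f)-\widetilde N_n(f)|\le\omega(\eta_n)\,\widetilde N_n((\varepsilon,\infty]).
\]
The last factor is tight, so $N_n(f)$ converges in distribution to $N(f)$ for every such $f$, as required.
\end{proof}

\section{BRW with rapidly varying tails}
\label{sec:light}

\begin{assumption}\label{ass:F}
$F(x)<1$ for all $x$, and $K$ is regularly varying with index $r\in(0,\infty)$.
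\end{assumption}

This is condition (F1) of \cite{RHRS}. Their left tail condition (F2) is not assumed.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:D} and \ref{ass:F} hold, and let $c_r$ be as in \eqref{eq:main}. Almost surely on survival,
\[
\lim_{n\to\infty}\frac{M_n}{L(\log Z_n)}=c_r
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{M_n}{L(\alpha^{-n})}=c_rW^{1/r}.
\]
\end{theorem}

Write $a_n:=L_+(\alpha^{-n})$. By Lemma \ref{lem:RV}, $L$ is regularly varying with index $1/r$. So $a_n\to\infty$ and
\begin{equation}\label{eq:uniform}
\frac{L_+(t\alpha^{-n})}{a_n}\longrightarrow t^{1/r}\quad\text{uniformly for $t$ in bounded subsets of $[0,\infty)$}.
\end{equation}
The convergence is uniform because the functions are monotone and the limit is continuous. In particular $L(\log Z_n)/a_n\to W^{1/r}$ on survival, and it suffices to prove the second limit.

\medskip
\paragraph{\bf Comments and examples}
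By \eqref{eq:uniform}, spending $p_j$ in generation $n-j$ buys a displacement of about $(\alpha^jp_j)^{1/r}a_n$. The best use of a budget $w>0$ gives
\begin{equation}\label{eq:holder}
\max\Bigl\{\sum_{j\ge0}(\alpha^jp_j)^{1/r}\ :\ p_j\ge0,\ \sum_{j\ge0}p_j\le w\Bigr\}=c_r\,w^{1/r}.
\end{equation}
Indeed, for $r\le1$ the sum is at most $(\sum_jp_j)^{1/r}\le w^{1/r}$, with equality when $p_0=w$. For $r>1$, H\"older's inequality bounds it by $(\sum_j\alpha^{j/(r-1)})^{1-1/r}w^{1/r}$, with equality when the $p_j$ are proportional to $\alpha^{j/(r-1)}$ and sum to $w$. So the whole budget goes to the last step if $r\le1$, and it is spread geometrically if $r>1$. For Gaussian displacements, $p_j=w(1-\alpha)\alpha^j$ and $c_2=(1-\alpha)^{-1/2}$. After a change of variables, the problem solved recursively in the lower bound of \cite{RHRS} is a truncation of \eqref{eq:holder}.

\medskip
We first restate Proposition \ref{prop:lower} in terms of positions. Avoiding all negative steps after some generation costs arbitrarily little, which is why the left tail plays no role.

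\begin{lemma}\label{lem:position}
Suppose that $F(x)<1$ for all $x$. Almost surely on survival, for every $w\in(0,W)$ there are finite $m$ and $B$ such that
\[
M_n\ge\sum_{i=1}^nL_+(t_i\alpha^{-i})-B
\]
for all $n\ge m$ and all $t_1,\dots,t_n\ge0$ with sum at most $w$.
\end{lemma}

\begin{proof}
Choose $s>0$ with $L(s)\ge0$, and $w'\in(w,W)$. Take $m$ large enough for Proposition \ref{prop:lower} to apply with $w'$, and such that $s\sum_{i\ge m}\alpha^i\le w'-w$. Put $t_i=0$ for $i>n$ and apply the proposition to $(t_i+s\alpha^i)_{i\ge m}$. Along the resulting ray, $X_{v_i}\ge L(t_i\alpha^{-i}+s)\ge L_+(t_i\alpha^{-i})$ for all $i\ge m$. We may therefore take $B=\sum_{i=1}^{m-1}L_+(w\alpha^{-i})-\min_{u\in D_{m-1}}S_u$.
\end{proof}

The rest is deterministic. Fix an outcome with $W>0$ for which the conclusions of Lemma \ref{lem:position} and, for every $k$, of Proposition \ref{prop:upper} hold.

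\begin{proof}[Proof of Theorem \ref{thm:main}, lower bound]
Let $0<w<W$ and let $(p_j)$ attain the maximum in \eqref{eq:holder}. Apply Lemma \ref{lem:position} with $t_{n-j}=p_j$ for $0\le j<n$. By Fatou's lemma and \eqref{eq:uniform},
\[
\liminf_{n\to\infty}\frac{M_n}{a_n}
\ge\liminf_{n\to\infty}\sum_{j=0}^{n-1}\frac{L_+(\alpha^jp_j\,\alpha^{-n})}{a_n}
\ge\sum_{j\ge0}(\alpha^jp_j)^{1/r}=c_rw^{1/r}.
\]
Let $w\uparrow W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, upper bound]
Let $w>W$ and $q\in(0,1)$, and choose $k$ with $\alpha^{k/r}<q$. By Proposition \ref{prop:upper}, for large $n$ and every $v\in D_n$ the numbers $p_j:=\alpha^{n-j}\xi_{v_{n-j}}$, $0\le j<k$, have sum at most $w$. By \eqref{eq:uniform} and \eqref{eq:holder}, uniformly in $v\in D_n$,
\[
\frac{S_v-S_{v_{n-k}}}{a_n}
\le\sum_{j=0}^{k-1}\frac{L_+(\alpha^jp_j\,\alpha^{-n})}{a_n}
=\sum_{j=0}^{k-1}(\alpha^jp_j)^{1/r}+o(1)\le c_rw^{1/r}+o(1).
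\]
Put $\mu_n:=\max(M_n,0)/a_n$. Since $S_{v_{n-k}}\le M_{n-k}$ and $a_{n-k}/a_n\to\alpha^{k/r}<q$, we get
\[
\mu_n\le q\mu_{n-k}+c_rw^{1/r}+q\qquad\text{for all large }n.
\]
Iterating gives $\limsup_n\mu_n\le(c_rw^{1/r}+q)/(1-q)$. Let $q\downarrow0$ and $w\downarrow W$.
\end{proof}

\section{BRW with very rapidly varying tails}
\label{sec:verylight}

When $L$ varies slowly, a small share of the budget buys almost as much as the whole of it. The budget should then be spread over many generations.

\begin{assumption}\label{ass:L}
$F(x)<1$ for all $x$, and $L$ is slowly varying.
\end{assumption}

\begin{theorem}\label{thm:slow}
Under Assumptions \ref{ass:D} and \ref{ass:L}, almost surely on survival,
\[
\lim_{n\to\infty}\frac{M_n}{\sum_{i=1}^nL(\alpha^{-i})}=1 .
\]
\end{theorem}

A normalisation of the same form appears in the limit theorem of \cite{ADGO} for the leftmost particle. In \cite[Theorem 5.2]{RHRS}, Theorem \ref{thm:slow} is proved under two more hypotheses. One is $K(L(x))\sim x$. The other, (L2), asks for sequences $\kappa_n\ge0$ with $\sum_ne^{-\kappa_n}<\infty$ that bring $\liminf_nL(\alpha^{-n}e^{-\kappa_n})/L(\alpha^{-n})$ arbitrarily close to $1$.

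\begin{example}
Let $L(x)=\exp(\log x/\log\log x)$ for large $x$. Then Assumption \ref{ass:L} holds. Condition (L2) fails, because summability forces $\kappa_n\ge\log n$ infinitely often, while $L(\alpha^{-n}/n)/L(\alpha^{-n})\to e^{-1}$.
\end{example}

Put $a_i:=L_+(\alpha^{-i})$ for $i\ge1$, $a_i:=0$ for $i\le0$, and $\sigma_n:=\sum_{i\le n}a_i$. Then $a_i\uparrow\infty$, so $\sigma_n\sim\sum_{i=1}^nL(\alpha^{-i})$. For fixed $h$, slow variation gives $a_{i-h}\sim a_i$, and hence $\sigma_{n-h}\sim\sigma_n$. We fix an outcome as in Section \ref{sec:light}.

\begin{proof}[Proof of Theorem \ref{thm:slow}, upper bound]
By Proposition \ref{prop:upper} with $k=1$, for all large $n$,
\[
M_n-M_{n-1}\le L(2W\alpha^{-n})=(1+o(1))\,a_n .
\]
Summing gives $\limsup_nM_n/\sigma_n\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}, lower bound]
Fix $k\ge1$, and then an integer $h\ge0$ with $k\alpha^h/(1-\alpha)\le W/2$. The numbers $t_{n-j}:=\alpha^{h+\lfloor j/k\rfloor}$, $0\le j<n$, have sum at most $W/2$. By Lemma \ref{lem:position}, for all large $n$,
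\[
M_n+B\ge\sum_{j\ge0}a_{n-h-j-\lfloor j/k\rfloor}.
\]
Cut the non-increasing sequence $a_{n-h},a_{n-h-1},\dots$ into consecutive blocks of length $k+1$. The sum on the right consists of the first $k$ terms of every block, so it is at least $\frac k{k+1}\sigma_{n-h}$. Hence $\liminf_nM_n/\sigma_n\ge k/(k+1)$. Let $k\to\infty$.
\end{proof}

\section{Appendix}
\label{sec:appendix}

We record two standard facts used above. In the first, the events need not be adapted.

\begin{lemma}\label{lem:BC}
Let $(\cF_n)$ be a filtration, let $A_n$ be events, and put $q_n=\PP(A_n\mid\cF_n)$. Almost surely on $\{\sum_nq_n<\infty\}$, only finitely many $A_n$ occur.
\end{lemma}

\begin{proof}
For $c\in\mathbb{N}$, the indicator $I_n$ of $\{q_1+\dots+q_n\le c\}$ is $\cF_n$-measurable. So $\EE\sum_nI_n\mathbf 1_{A_n}=\EE\sum_nI_nq_n\le c$. On $\{\sum_nq_n\le c\}$ every $I_n$ equals $1$. Take the union over $c$.
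\end{proof}

Recall that $U$ is regularly varying with index $\rho$ if $U(tx)/U(x)\to t^\rho$ as $x\to\infty$ for each $t>0$, and slowly varying if this holds with $\rho=0$.

\begin{lemma}[{\cite[Proposition 0.8(i),(v)]{Resnick}}]\label{lem:RV}
If $U$ is non-decreasing and regularly varying with index $\rho\in(0,\infty)$, then $\log U(x)\sim\rho\log x$, and $U^{\leftarrow}$ is regularly varying with index $1/\rho$.
\end{lemma}

\end{document}
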